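\documentclass[11pt,DIV=11,a4paper,headings=small]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\avg}{avg}
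\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp constants in a Carleman estimate for second order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Carleman estimate of Naki\'c, Rose and Tautenhahn for elliptic operators with Lipschitz coefficients in a punctured ball of radius $\rho$ in $\RR^d$. For each operator we find the exact range of the convexity parameter $\mu$ of the weight, and the limit of the best constant as the large parameter tends to infinity. If $\vartheta_1$ and $\vartheta_2$ are the ellipticity and Lipschitz constants, the condition $\mu>33d\vartheta_1^{11/2}\vartheta_2\rho$ can be replaced by $\mu>\vartheta_1^{3/2}(1+\vartheta_1)^2\vartheta_2\rho$, which is asymptotically sharp. The constant in the estimate does not depend on the dimension. The estimate holds once the large parameter exceeds a multiple of $d^2$, and this order cannot be improved.
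\end{abstract}

\section{Introduction}
Weighted a priori inequalities have been a basic tool in unique continuation since the work of Carleman \cite{Car39}. For second order elliptic operators they are available when the leading coefficients are Lipschitz continuous, see \cite{AKS62,BV18} and the notes \cite{Ves23}. In the theory of random Schr\"odinger operators and in sampling problems one also needs to know the size of the constants. The inequality used there goes back to Escauriaza and Vessella \cite{EV03} and to Bourgain and Kenig \cite{BK05}. For $L=-\diver(A\nabla)$ and a weight $w$ comparable to $|x|$ it reads
\begin{equation}\label{eq:EV}
 \alpha\int w^{1-2\alpha}\nabla u^\T A\nabla u+\alpha^3\int w^{-1-2\alpha}u^2\le C\int w^{2-2\alpha}(Lu)^2,\qquad\alpha\ge\alpha_0,
\end{equation}
for functions $u$ supported in a punctured ball.

Naki\'c, Rose and Tautenhahn \cite{NRT19} made Ineq.~\eqref{eq:EV} explicit on a ball of any radius $\rho$. Their weight contains a convexity parameter $\mu$, which has to satisfy
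\begin{equation}\label{eq:NRT}
 \mu>33\,d\,\vartheta_1^{11/2}\vartheta_2\rho .
\end{equation}
Here $\vartheta_1$ and $\vartheta_2$ are the ellipticity and Lipschitz constants of $A$. Their bounds on $C$ and $\alpha_0$ contain the factors $d^2\euler^{4\mu\sqrt{\vartheta_1}}$ and $d^4\euler^{6\mu\sqrt{\vartheta_1}}$. In view of \eqref{eq:NRT}, both grow exponentially with the dimension unless $\vartheta_2=0$. The estimate is an ingredient of the sampling and equidistribution theorems in \cite{BTV17,TV20}. Recent work treats coefficients below the Lipschitz class \cite{Jez25} and $L^p$ estimates at the boundary \cite{LBT26}, with unspecified dimensional constants. To our knowledge the explicit bounds of \cite{NRT19} have not been improved.

In this paper we determine what these bounds should be. Keeping the weight of \cite{NRT19}, we show the following.
\begin{enumerate}[(i)]
\item For each operator there is an explicit number $\mu_A$ such that the estimate holds for large $\alpha$ if and only if $\mu>\mu_A$. The best constant has an explicit limit as $\alpha\to\infty$.
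\item One always has $\mu_A\le\vartheta_1^{3/2}(1+\vartheta_1)^2\vartheta_2\rho$. This is optimal within a factor $7/5$ if $\vartheta_2\rho\ge\vartheta_1>1$. For all other parameters we find the optimal bound up to an absolute factor.
\item The constant $C$ can be chosen independently of $d$, with the optimal exponential factor $\euler^{3\mu\sqrt{\vartheta_1}}$.
\item One can take $\alpha_0$ of order $d^2$, and of no smaller order. Thus there is no completely dimension-free version of the estimate.
\end{enumerate}

The number $\mu-\mu_A$ measures H\"ormander's sub-ellipticity condition, and we prove its necessity with his wave packet argument \cite[Chapter~VIII]{Hor63}. For $C^1$ coefficients and weights without a pole, the qualitative part of (i) is classical. From \cite{EV03,NRT19} we take the use of Rellich's identity for the conormal vector field. The divergence of this field is merely bounded and can be of size $d$; in \cite{NRT19} it is absorbed by $\mu$. We average the field at a scale of order $\alpha^{-1/2}$ and show that the divergence then drops out of the leading term. Regularization at a parameter-dependent scale is a familiar device, see e.g.\ \cite{KT01,Jez25}. The point here is to carry it out with no loss in the constant and with the optimal cost in $d$.

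Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim} the pointwise estimates. The Carleman estimate is proved in Section~\ref{sec:proof}, and its optimality in Sections~\ref{sec:sharp} and~\ref{sec:dim}. Two computations are deferred to the appendix.

\section{Main results}\label{sec:main}
Let $d\ge2$ and
\[
 Lu:=L_0u+b^\T\nabla u+cu,\qquad L_0u:=-\diver(A\nabla u),
\]
where $A$ is real and $b$, $c$ may be complex. We write $B_\rho$ for the open ball of radius $\rho$ about the origin, $\|\cdot\|$ for the spectral norm of a matrix, $\partial_v$ for the derivative in direction $v$, and $A_0:=A(0)$.

\begin{assumption}
Let $\rho>0$, $\vartheta_1\ge1$ and $\vartheta_2\ge0$. Assumption $\A(\rho,\vartheta_1,\vartheta_2)$ means that $b,c\in L^\infty(B_\rho)$, that $A$ is symmetric, and that for all $x,y\in B_\rho$
\[
 \vartheta_1^{-1}I\le A(x)\le\vartheta_1I\quad\text{and}\quad\|A(x)-A(y)\|\le\vartheta_2|x-y|.
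\]
\end{assumption}
In \cite{NRT19} the Lipschitz condition is imposed in the row sum norm. For symmetric matrices that norm dominates the spectral norm, so our assumption is weaker. We abbreviate
\[
 \ell:=\rho\vartheta_2,\qquad s:=\min\{\ell,\vartheta_1-\vartheta_1^{-1}\},\qquad\Theta:=1+\vartheta_1s=\min\{1+\vartheta_1\ell,\vartheta_1^2\}.
\]
For $\mu>0$ the weight is $w(x):=\varphi(\sigma(x)/\rho)$, where
\[
 \sigma(x):=(x^\T A_0^{-1}x)^{1/2},\qquad\varphi(r):=r\exp\Bigl(-\int_0^r\frac{1-\euler^{-\mu t}}{t}\,\drm t\Bigr).
\]
Note that $\psi(r):=\varphi(r)/(r\varphi'(r))=\euler^{\mu r}$. For $r\le\sqrt{\vartheta_1}$ one has $r/\mu_1\le\varphi(r)\le r$, where $\mu_1:=\euler^{\mu\sqrt{\vartheta_1}}$ if $\mu\sqrt{\vartheta_1}\le1$ and $\mu_1:=\euler\mu\sqrt{\vartheta_1}$ otherwise. We study the inequality
\begin{equation}\label{eq:main}
 \int\bigl(\alpha\rho^2w^{1-2\alpha}\nabla u^\T A\overline{\nabla u}+\alpha^3w^{-1-2\alpha}|u|^2\bigr)\drm x\le C\rho^4\int w^{2-2\alpha}|Lu|^2\drm x ,
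\end{equation}
which is always understood to be required for all $u\in W^{2,2}(\RR^d)$ with support in $B_\rho\setminus\{0\}$.

Put $a:=\nabla\sigma^\T A\nabla\sigma$ and $\nu:=\nabla\sigma/\sqrt a$. At points $x\ne0$ where $A$ is differentiable define
\[
 m(x):=\max\bigl\{m_1(x,\xi)+m_2(x,\xi):\ \xi\in\RR^d,\ \xi^\T A\xi=1,\ \xi^\T A\nu=0\bigr\},
\]
where
\begin{align*}
 m_1&:=\frac1\sigma\Bigl(\frac{|A_0^{-1/2}A\nu|^2+|A_0^{-1/2}A\xi|^2}{a}-2\Bigr),\\
 m_2&:=\frac1{2\sqrt a}\bigl(\nu^\T(\partial_{A\nu}A)\nu-\xi^\T(\partial_{A\nu}A)\xi+2\nu^\T(\partial_{A\xi}A)\xi\bigr).
\end{align*}
Finally, let $\mu_A:=\rho\esssup_{B_\rho}m$. For example, $m=0$ if $A$ is constant or scalar.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0$ and $N$ with the following property. Let $\A(\rho,\vartheta_1,\vartheta_2)$ be satisfied, $\mu>0$, $0<\gamma\le\mu-\mu_A$ and $M:=\mu+\vartheta_1^{3/2}\ell$. Then Ineq.~\eqref{eq:main} holds with
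\[
 C=\frac{\Theta^3}{\gamma\,\varphi'(\sqrt{\vartheta_1})^3}\le\frac{\Theta^3\mu_1^3\,\euler^{3\mu\sqrt{\vartheta_1}}}{\gamma}
\]
for all $\alpha\ge\alpha_0:=\euler^{\mu\sqrt{\vartheta_1}}\max\{\alpha_1,\alpha_2,\alpha_3\}$, where
\begin{gather*}
 \alpha_1:=c_0d^2\vartheta_1^2\bigl(1+M\sqrt{\vartheta_1}\bigr)^N(M/\gamma)^3,\\
 \alpha_2:=24\Theta\vartheta_1^{3/2}\rho^2\|b\|_\infty^2/\gamma,\qquad
 \alpha_3:=\sqrt{\vartheta_1}\bigl(12\Theta^2\rho^4\|c\|_\infty^2/\gamma\bigr)^{1/3}.
\end{gather*}
Moreover,
\[
 \mu_A\le\mu_0:=\vartheta_1^{3/2}(1+\sqrt\Theta)^2\vartheta_2\rho\le\vartheta_1^{3/2}(1+\vartheta_1)^2\vartheta_2\rho .
\]
Hence, if $\mu>\mu_0$, the choice $\gamma=\mu-\mu_0$ is admissible for all operators satisfying $\A(\rho,\vartheta_1,\vartheta_2)$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:NRT} implies $\mu\ge8\mu_0$ and $M\le2\mu$. In this range, and for $b=c=0$, Theorem~\ref{thm:main} gives
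\[
 C\le\vartheta_1^6\mu_1^3\euler^{3\mu\sqrt{\vartheta_1}}/(\mu-\mu_0),\qquad\alpha_0\le c_1d^2\vartheta_1^2\euler^{2\mu\sqrt{\vartheta_1}},
\]
with an absolute constant $c_1$. The corresponding bounds in \cite{NRT19} are at least
\[
 d^2\vartheta_1^8\mu_1^4\euler^{4\mu\sqrt{\vartheta_1}}/(\mu-33d\vartheta_1^{11/2}\vartheta_2\rho)\quad\text{and}\quad d^4\vartheta_1^{33/2}\mu_1^6\euler^{6\mu\sqrt{\vartheta_1}} .
\]
The main gain, however, is that $\mu$ need no longer grow with $d$. Theorem~\ref{thm:main} and its proof remain valid for $d=1$ if one puts $m=0$.
\end{remark}

The next three theorems show in which sense Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:exact}
Let $\A(\rho,\vartheta_1,\vartheta_2)$ be satisfied, $\mu>0$, and let $C(\alpha)\in[0,\infty]$ be the best constant in Ineq.~\eqref{eq:main}. If $\mu\le\mu_A$, then $C(\alpha)\to\infty$ as $\alpha\to\infty$. If $\mu>\mu_A$, then
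\[
 \lim_{\alpha\to\infty}C(\alpha)=\esssup_{B_\rho}\frac{1+2a\,\varphi'(\sigma/\rho)^2}{8a^2\varphi'(\sigma/\rho)^3\,(\mu-\rho m)} .
\]
\end{theorem}

For $A=\vartheta_1^{-1}I$ the limit is at least $(8\mu)^{-1}\varphi'(\sqrt{\vartheta_1})^{-3}$. As a bound for the whole class, the constant of Theorem~\ref{thm:main} is therefore optimal up to the factor $8\Theta^3\mu/\gamma$.

\begin{theorem}\label{thm:threshold}
Let $\vartheta_1>1$, $\vartheta_2>0$, and let $\mu_*$ be the supremum of $\mu_A$ over all operators satisfying $\A(\rho,\vartheta_1,\vartheta_2)$. In every dimension $d\ge2$,
\begin{equation}\label{eq:order}
 \tfrac15\,\vartheta_1^{3/2}(1+s)\sqrt\Theta\,\ell\le\mu_*\le6\,\vartheta_1^{3/2}(1+s)\sqrt\Theta\,\ell .
\end{equation}
If $\ell\ge\vartheta_1-\vartheta_1^{-1}$, then
\begin{equation}\label{eq:near}
 \vartheta_1^{3/2}\Bigl(\vartheta_1^2+\frac52+\frac1{2\vartheta_1^2}\Bigr)\ell\le\mu_*\le\vartheta_1^{3/2}(1+\vartheta_1)^2\ell .
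\end{equation}
\end{theorem}

The ratio of the two bounds in \eqref{eq:near} is at most $7/5$, and it tends to one both as $\vartheta_1\to1$ and as $\vartheta_1\to\infty$. The lower bound in \eqref{eq:order} comes from diagonal matrices, so it also holds for the class of \cite{NRT19}. In particular, $7/2$ is the smallest exponent that can replace $11/2$ in \eqref{eq:NRT}.

\begin{theorem}\label{thm:dim}
Let $\vartheta_1>1$ and $\vartheta_2,\rho,\mu,C>0$. There is $\varsigma>0$ such that for every sufficiently large $d$ there is an operator satisfying $\A(\rho,\vartheta_1,\vartheta_2)$, with smooth $A$ and $b=c=0$, for which Ineq.~\eqref{eq:main} fails at $\alpha=\varsigma^2(d-1)^2$.
\end{theorem}

\begin{remark}
We have not evaluated $c_0$ and $N$, and we claim optimality of $\alpha_0$ only with respect to $d$. Theorem~\ref{thm:dim} uses the spectral norm. We do not know the optimal growth of $\alpha_0$ in the smaller class defined by the row sum norm. We also do not optimize over weights, but Remark~\ref{rem:other} shows that no other radial profile avoids an exponential dependence on $\vartheta_2\rho$.
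\end{remark}

\section{Preliminary relations and pointwise estimates}\label{sec:prelim}
Passing to the coefficients $A(\rho\,\cdot)$, $\rho b(\rho\,\cdot)$ and $\rho^2c(\rho\,\cdot)$ reduces all statements to the case $\rho=1$, $\vartheta_2=\ell$. We assume this from now on, and write $\vartheta:=\vartheta_1$ and $R:=\sqrt\vartheta$. Since $\|A-A_0\|\le s$, we have $\Theta^{-1}A_0\le A\le\Theta A_0$. Consequently $1/a=\nu^\T A_0\nu$ lies in $[\Theta^{-1},\Theta]$.

\begin{proposition}\label{prop:m}
We have $\mu_A\le\vartheta^{3/2}\ell\min\{(1+\sqrt\Theta)^2,\,6(1+s)\sqrt\Theta\}$.
\end{proposition}
\begin{proof}
The vectors $\nu,\xi,A\nu,A\xi$ have length at most $\sqrt\vartheta$. Hence $|m_2|\le2\vartheta^{3/2}\ell\sqrt\Theta$.

To bound $m_1$, put $k:=1+\vartheta\|A(x)-A_0\|$. Then $k\le\Theta$ and $k-1\le\vartheta\ell|x|\le\vartheta^{3/2}\ell\sigma$. The matrix $B:=A^{1/2}A_0^{-1}A^{1/2}$ has spectrum in $[1/k,k]$, so $B+B^{-1}\le(k+1/k)I$. Consider the unit vectors $v=A^{1/2}\nu$ and $e=A^{1/2}\xi$, and let $y:=v^\T B^{-1}v=1/a\le k$. Then
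\[
 \sigma m_1+2=(v^\T Bv+e^\T Be)\,y\le(2k+1/k-y)\,y\le k^2+1 .
\]
Thus $m_1\le\vartheta^{3/2}\ell(1+k)\le\vartheta^{3/2}\ell(1+\Theta)$, which gives the first bound.

If $k\le2$, we have just seen that $m_1\le3\vartheta^{3/2}\ell$. If $k>2$, we use $|x|/\sigma=\sqrt a\,|A_0\nu|\le\sqrt{a\vartheta}\,(1+s)$ and obtain
\[
 m_1\le\frac{2k}{a\sigma}\le\frac{4\vartheta\ell|x|}{a\sigma}\le4\vartheta^{3/2}\ell(1+s)\sqrt\Theta .
\]
This gives the second bound.
\end{proof}

Next we substitute $A_0^{1/2}x$ for $x$. The quantities $a$, $m$, $w$, $Lu$ and $\nabla u^\T A\overline{\nabla u}$ transform as scalars. In the new coordinates $A_0=I$, $\sigma=r:=|x|$ and $\Theta^{-1}I\le A\le\Theta I$, and $A$ has Lipschitz constant at most $\vartheta^{3/2}\ell\le M$. The ball becomes an ellipsoid $\Omega$ with $B_{1/R}\subset\Omega\subset B_R$. We use these coordinates until the end of the proof of Theorem~\ref{thm:exact}.

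There, the notations $p\lesssim q$ and $p=O(q)$ mean that $|p|\le c'(1+MR)^{N'}q$ with absolute constants $c'$ and $N'$. In particular $\Theta\lesssim1$ and $Mr\lesssim1$. No dependence on $d$ is hidden. Define
\[
 G:=A/a,\quad H:=r^2G,\quad Y:=Gx,\quad W:=Y-x,\quad\Gamma:=G-YY^\T/r^2 .
\]
We write $H(\xi,\xi'):=\xi^\T H\xi'$ and $|\xi|_H^2:=H(\xi,\xi)$. For a vector field $X$ with Jacobian $DX=(\partial_jX_i)_{i,j}$ we put
\[
 Xf:=X\cdot\nabla f,\quad\Div X:=r^d\diver(r^{-d}X),\quad\Lie_XH:=\partial_XH-(DX)H-H(DX)^\T .
\]

\begin{lemma}\label{lem:Q}
Almost everywhere in $\Omega$ the following hold.
\begin{enumerate}[(a)]
\item $\Theta^{-2}I\le G\le\Theta^2I$, $W\cdot x=0$, $|\nabla a|+\sup_{|v|=1}\|\partial_vG\|\lesssim M$ and $\|G-I\|+\|DW\|\lesssim Mr$.
\item $\Lie_YH=r^2Q$ with $Q:=\partial_YG-(DW)G-G(DW)^\T$, and
\[
 m=\max\{-\xi^\T Q\xi/(2r):\ \xi^\T G\xi=1,\ Y\cdot\xi=0\}.
\]
\item $|m|\lesssim M$, $\Gamma\ge0$ and $Q\ge-2rm\Gamma$.
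\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app:Q}. We now construct the averaged vector field. Let $0<\eta\le M$ and
\begin{equation}\label{eq:alpha}
 \alpha\ge16d^2\vartheta^2\euler^{\mu R}(M/\eta)^3 .
\end{equation}
Define the functions $\tau:=\alpha\euler^{-\mu r}$ and $\delta:=(\eta/(M\tau))^{1/2}$. Then on $\Omega$
\begin{equation}\label{eq:scales}
 \delta\le\tfrac14,\qquad dM\delta\le\eta,\qquad M\delta^2\tau=\eta,\qquad d\vartheta M/\delta\le\eta\tau,\qquad d^2M\le\eta\tau .
\end{equation}
For $x\in\Omega\setminus\{0\}$ and $|z|\le1$ put $\Psi_z(x):=(1-\delta)x+\delta rz/\vartheta$. These points fill a ball $\cB(x)$. It lies in $\Omega$, because $\Omega$ is convex and contains $rz/\vartheta$. Let $\bar F(x)$ be the mean of a function $F$ over $\cB(x)$, and set
\[
 Z:=x+\bar W,\qquad q_0:=\overline{\diver W}.
\]

\begin{lemma}\label{lem:Z}
The field $Z$ is locally $C^{1,1}$ in $\Omega\setminus\{0\}$, and almost everywhere the following hold.
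\begin{enumerate}[(a)]
\item $|Z-Y|\lesssim M\delta r^2$, $\|DZ-I\|\lesssim Mr$ and $\|G-\bar G\|\lesssim M\delta r$.
\item $\Div Z=q_0+O(\eta r)$, $|q_0|\lesssim dMr$ and $|\nabla q_0|\lesssim\eta\tau$.
\item $\|\Lie_ZH\|\lesssim Mr^3$. If $m\le m_0$ almost everywhere on $\cB(x)$, for a constant $m_0\le\mu$, then at $x$
\[
 r^{-2}\Lie_ZH\ge\partial_Z(G-\bar G)-2m_0r\Gamma-O(\eta r)I .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The derivatives of a ball mean with respect to centre and radius are expressed by spherical and ball means. Hence $\bar W$ is locally $C^{1,1}$. We have $|\Psi_z(x)-x|\le2\delta r$. Since $|\nabla\delta|=\mu\delta/2$, we also have $\|D\Psi_z-I\|\lesssim\delta$. Differentiating $\bar W=\avg_zW\circ\Psi_z$ gives
\begin{equation}\label{eq:DW}
 \|D\bar W-\overline{DW}\|\lesssim M\delta r .
\end{equation}
Now (a) follows from Lemma~\ref{lem:Q}(a).

For (b), note that $\bar W\cdot x=(\bar W-W)\cdot x=O(M\delta r^3)$. By \eqref{eq:DW},
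\[
 \Div Z=\diver\bar W-d\,\bar W\cdot x/r^2=q_0+O(dM\delta r)=q_0+O(\eta r).
\]
The bound on $q_0$ is clear. If $y$ and $\varrho=\delta r/\vartheta$ are the centre and radius of $\cB(x)$, the divergence theorem gives
\[
 q_0=\frac d\varrho\avg_{|z|=1}\bigl(W(y+\varrho z)-W(y)\bigr)\cdot z .
\]
As a function of $(y,\varrho)$ this has local Lipschitz constant $O(dMr/\varrho)$. The derivatives of $y$ and $\varrho$ with respect to $x$ are $O(1)$. Thus $|\nabla q_0|\lesssim d\vartheta M/\delta\le\eta\tau$.

For (c) we compute
\[
 r^{-2}\Lie_ZH=\partial_ZG+2r^{-2}(\bar W\cdot x)G-(D\bar W)G-G(D\bar W)^\T ,
\]
which is $O(Mr)$. Since $D\Psi_z(x)Z(x)-Y(\Psi_z(x))=O(\delta r)$, we have $\partial_Z\bar G=\overline{\partial_YG}+O(M\delta r)$. Similarly $(D\bar W)G=\overline{(DW)G}+O(M\delta r)$ by \eqref{eq:DW}. Therefore
\[
 r^{-2}\Lie_ZH=\partial_Z(G-\bar G)+\bar Q+O(M\delta r).
\]
Lemma~\ref{lem:Q}(c) yields $\bar Q\ge-2m_0\overline{r\Gamma}$ and $|m_0|\lesssim M$. The matrix $r\Gamma$ has Lipschitz constant $O(1)$, so $\overline{r\Gamma}=r\Gamma+O(\delta r)$. As $M\delta\le\eta$, the claim follows.
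\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first treat $L_0$, in a local form that will also be needed for Theorem~\ref{thm:exact}. Let
\[
 \cI(F):=\int r^2a^{-2}w^{-2\alpha}|F|^2\drm x .
\]

\begin{proposition}\label{prop:key}
There is $\epsilon_0>0$ with $1/\epsilon_0\lesssim1$ such that the following holds. Let $\gamma>0$, and let $m\le\mu-\gamma$ almost everywhere on a non-empty open set $\tilde U\subset\Omega$. Let $0<\epsilon\le\epsilon_0$, $\eta:=\epsilon^2\gamma$, and let $\alpha$ satisfy \eqref{eq:alpha}. Suppose that $U\subset\Omega\setminus\{0\}$ is open and $\cB(x)\subset\tilde U$ for all $x\in U$. Then every $u\in W^{2,2}$ with compact support in $U$ satisfies
\begin{align}
 8\gamma\alpha^3\int\frac{w^{-2\alpha}}{r\psi^3}|u|^2\drm x&\le(1+O(\epsilon))\,\cI(L_0u),\label{eq:I}\\
 4\gamma\alpha\int\frac{rw^{-2\alpha}}{a\psi}\nabla u^\T A\overline{\nabla u}\,\drm x&\le(1+O(\epsilon))\,\cI(L_0u).\label{eq:II}
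\end{align}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:Q}(c) gives $\gamma\lesssim M$, so $\eta\le M$ if $\epsilon_0$ is small. By density, and by separating real and imaginary parts, we may assume that $u\in C_{\mathrm c}^\infty(U)$ is real-valued.

In this proof $\langle\cdot,\cdot\rangle$ and the norm of a function refer to the measure $\drm\mathfrak m:=r^{-d}\drm x$, whose divergence operator is $\Div$. Put
\[
 \kappa:=(d-2)/2,\qquad\phi:=\alpha\log w-\kappa\log r,\qquad f:=\euler^{-\phi}u,\qquad V:=\tau^2-\kappa^2,
\]
and
\[
 \Delta_Hf:=\Div(H\nabla f),\qquad Sf:=\Delta_Hf+Vf,\qquad Tf:=2\tau Zf .
\]
Note that $H\nabla\phi=(\tau-\kappa)Y$ and $H\nabla\tau=-\mu r\tau Y$. We shall use
\begin{gather*}
 \cN:=\int r\tau\bigl(|\nabla f|_H^2+\tau^2f^2\bigr)\dm,\qquad\cE:=\|Sf\|^2+\|Tf\|^2,\\
 F:=(d+\delta\tau)Mr\bigl(|\nabla f|_H+\tau|f|\bigr).
\end{gather*}
By \eqref{eq:scales} and $Mr\lesssim1$,
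\begin{equation}\label{eq:F}
 \|F\|^2\lesssim\eta\cN .
\end{equation}
We call a quantity \emph{small} if it is $O(\epsilon(\gamma\cN+\cE))$. Both $\eta\cN$ and $\cE^{1/2}\|F\|$ are small.

We need Rellich's identity in bilinear form. For a locally Lipschitz field $X$ and compactly supported $f,g\in W^{2,\infty}$,
\begin{equation}\label{eq:rellich}
 \int\bigl[H(\nabla Xf,\nabla g)+H(\nabla f,\nabla Xg)\bigr]\dm=-\int\bigl[(\Div X)H+\Lie_XH\bigr](\nabla f,\nabla g)\dm .
\end{equation}
It follows by applying $X$ to $H(\nabla f,\nabla g)$ and integrating.

\emph{Step 1: two kinds of small terms.} Let $|q|\lesssim dMr\tau$ and $|\nabla q|\lesssim\eta\tau^2$. Green's formula shows that
\begin{equation}\label{eq:green}
 \int q\bigl(|\nabla f|_H^2-Vf^2\bigr)\dm=-\langle Sf,qf\rangle-\int fH(\nabla q,\nabla f)\dm\quad\text{is small,}
\end{equation}
since the two terms are $O(\cE^{1/2}\|F\|)$ and $O(\eta\cN)$. Taking $q=Mr\tau$ and using $M\kappa^2\le\eta\tau$, we see that
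\begin{equation}\label{eq:equi}
 M\Bigl(\int r\tau|\nabla f|_H^2\dm-\frac\cN2\Bigr)\quad\text{and}\quad M\Bigl(\int r\tau^3f^2\dm-\frac\cN2\Bigr)\quad\text{are small.}
\end{equation}
Next, $|Yf|\le|\nabla f|_H$ and $|Yf-Zf|\lesssim M\delta r|\nabla f|_H$. Hence
\begin{equation}\label{eq:radial}
 M\int r\tau\bigl(|Yf|+|Zf|\bigr)\bigl(|\nabla f|_H+\tau|f|\bigr)\dm\lesssim\|Tf\|\|F\|+\eta\cN\quad\text{is small.}
\end{equation}

\emph{Step 2: the gradient of $Zf$.} Let $g:=Zf$, which belongs to $W^{2,\infty}$, and $J:=\||\nabla g|_H\|$. By Eq.~\eqref{eq:rellich} with $X=Z$ and Lemma~\ref{lem:Z},
\[
 J^2=\langle\Delta_Hf,Zg\rangle+O(\|F\|J).
\]
An integration by parts gives
\[
 \langle\Delta_Hf,Zg\rangle=\langle Sf,Zg\rangle+\langle Vg,g\rangle+\langle\Div(VZ)f,g\rangle .
\]
Here $|Zg|\lesssim|\nabla g|_H$, $0\le V\le\tau^2$ and $|\Div(VZ)|\lesssim dMr\tau^2$. Thus $J^2\lesssim(\|Sf\|+\|F\|)J+\|Tf\|^2+\|F\|\|Tf\|$, and so
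\begin{equation}\label{eq:J}
 J\lesssim\cE^{1/2}+\|F\| .
\end{equation}

\emph{Step 3: the rough part of $G$.} Let $E:=G-\bar G$. Since $\partial_Z\nabla f=\nabla g-(DZ)^\T\nabla f$, an integration by parts along $Z$ gives
\begin{multline*}
 \int\tau r^2\nabla f^\T(\partial_ZE)\nabla f\dm=-\int\Div(\tau r^2Z)\nabla f^\T E\nabla f\dm\\
 -2\int\tau r^2\nabla f^\T E\bigl(\nabla g-(DZ)^\T\nabla f\bigr)\dm .
\end{multline*}
We have $|\Div(\tau r^2Z)|\lesssim d\tau r^2$, $\|E\|\lesssim M\delta r$ and $dM\delta\le\eta$. The right hand side is therefore $O(\eta\cN+\|F\|J)$. By \eqref{eq:F} and \eqref{eq:J} it is small.

\emph{Step 4: the cross term.} We apply Eq.~\eqref{eq:rellich} with $X=\tau Z$ and both functions equal to $f$. Observe that
\[
 (\Lie_{\tau Z}H)(\nabla f,\nabla f)=\tau(\Lie_ZH)(\nabla f,\nabla f)+2\mu r\tau(Zf)(Yf).
\]
Together with $\langle Vf,Tf\rangle=-\int\Div(V\tau Z)f^2\dm$ this yields
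\begin{multline*}
 \langle Sf,Tf\rangle=\int\Div(\tau Z)\bigl(|\nabla f|_H^2-Vf^2\bigr)\dm+\int\tau(\Lie_ZH)(\nabla f,\nabla f)\dm\\
 +2\mu\int r\tau(Zf)(Yf)\dm+2\mu\int r\tau^3\frac{Z\cdot x}{r^2}f^2\dm .
\end{multline*}
By Lemma~\ref{lem:Z}, $\Div(\tau Z)=q+O(\eta r\tau)$ with $q=\tau(q_0-\mu r)$, and this $q$ is admissible in \eqref{eq:green}. So the first term is small. The third term is small by \eqref{eq:radial}. The fourth equals $2\mu\int r\tau^3f^2\dm+O(\eta\cN)$.

For the second term we use Lemma~\ref{lem:Z}(c) with $m_0=\mu-\gamma$, Step~3, and the identity $r^2\nabla f^\T\Gamma\nabla f=|\nabla f|_H^2-(Yf)^2$ together with \eqref{eq:radial}. Up to a small error, it is at least $-2(\mu-\gamma)\int r\tau|\nabla f|_H^2\dm$. Now \eqref{eq:equi} gives
\[
 \langle Sf,Tf\rangle\ge\gamma\cN-O\bigl(\epsilon(\gamma\cN+\cE)\bigr).
\]
Let $\cP:=\|Sf+Tf\|^2=\cE+2\langle Sf,Tf\rangle$. If $\epsilon_0$ is small, it follows that $\gamma\cN+\cE\le2\cP$. Hence every small quantity is $O(\epsilon\cP)$. Since also $\cP\ge4\langle Sf,Tf\rangle$, we conclude that
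\begin{equation}\label{eq:P}
 4\gamma\cN\le(1+O(\epsilon))\cP .
\end{equation}

\emph{Step 5: return to $u$.} We have $-r^2a^{-1}L_0u=\Delta_Hu+2\kappa Yu+H(\nabla\log a,\nabla u)$. Inserting $u=\euler^\phi f$, we obtain
\begin{multline*}
 -\euler^{-\phi}r^2a^{-1}L_0u=Sf+Tf+2\tau(Yf-Zf)\\
 +\Div\bigl((\tau-\kappa)Y\bigr)f+H(\nabla\log a,\nabla f+f\nabla\phi).
\end{multline*}
Since $\Div Y=\diver W=O(dMr)$, the last three terms are $O(F)$. The squared norm of the left hand side is $\cI(L_0u)$, and $\|F\|^2\lesssim\epsilon^2\cP$. Thus $\cP\le(1+O(\epsilon))\cI(L_0u)$.

The left hand side of \eqref{eq:I} equals $8\gamma\int r\tau^3f^2\dm$. That of \eqref{eq:II} equals
\[
 4\gamma\int r\tau\euler^{-2\phi}|\nabla u|_H^2\dm=4\gamma\int r\tau\bigl(|\nabla f|_H^2+2(\tau-\kappa)fYf+(\tau-\kappa)^2f^2\bigr)\dm .
\]
By \eqref{eq:equi}, \eqref{eq:radial} and $dM\le\eta\tau$, each of them is $4\gamma\cN$ plus a small quantity. Both claims now follow from \eqref{eq:P}.
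\end{proof}

Adding suitable multiples of \eqref{eq:I} and \eqref{eq:II}, we obtain Ineq.~\eqref{eq:main} for $L_0$ and for functions supported in $U$, with the constant
\begin{equation}\label{eq:local}
 \frac{1+O(\epsilon)}{8\gamma}\Bigl(\sup_U\frac{r\psi^3}{w}+2\sup_U\frac{a\psi w}{r}\Bigr)\sup_U\frac{r^2}{a^2w^2}.
\end{equation}

To prove Theorem~\ref{thm:main}, take $\tilde U=\Omega$ and $U=\Omega\setminus\{0\}$. Choose $\epsilon$ with $1/\epsilon\lesssim1$ so small that the factors $1+O(\epsilon)$ are at most $3/2$. For suitable $c_0$ and $N$, condition \eqref{eq:alpha} then follows from $\alpha\ge\euler^{\mu R}\alpha_1$. The functions $r/w\ge1$ and $\psi\ge1$ increase with $r$, and $r\psi/w=1/\varphi'$. Hence \eqref{eq:local} is at most $9\Theta^3/(16\gamma\varphi'(R)^3)$.

It remains to include the lower order terms. In the original coordinates we have the bound $|b^\T\nabla u|^2\le\vartheta\|b\|_\infty^2\nabla u^\T A\overline{\nabla u}$. From \eqref{eq:II} and \eqref{eq:I} we get
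\[
 \cI(b^\T\nabla u)\le\frac{3\Theta\vartheta^{3/2}\euler^{\mu R}\|b\|_\infty^2}{8\gamma\alpha}\,\cI(L_0u),\qquad
 \cI(cu)\le\frac{3\Theta^2R^3\euler^{3\mu R}\|c\|_\infty^2}{16\gamma\alpha^3}\,\cI(L_0u).
\]
For $\alpha\ge\alpha_0$ both factors are at most $1/64$. The triangle inequality gives $\cI(L_0u)\le\frac{16}9\cI(Lu)$. Using this in \eqref{eq:I} and \eqref{eq:II} yields the stated value of $C$. The bound on $\mu_A$ is part of Proposition~\ref{prop:m}.\qed

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:threshold}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The function
\[
 \cK:=\frac{1+2a\varphi'(r)^2}{8a^2\varphi'(r)^3}=\frac18\Bigl(\frac{r\psi^3}w+2\frac{a\psi w}r\Bigr)\frac{r^2}{a^2w^2}
\]
extends to a positive continuous function on $\overline\Omega$, and so do $a$, $\psi$ and $r/w$.

\emph{Upper bound.} Let $\mu>\mu_A$ and $C_*:=\esssup\cK/(\mu-m)$. Then $m\le\mu-\cK/C_*$ almost everywhere. Fix $C'>C_*$ and cover $\overline\Omega$ by finitely many small balls $U_j$. Apply Proposition~\ref{prop:key} with
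\[
 U=(U_j\cap\Omega)\setminus\{0\},\qquad\tilde U=2U_j\cap\Omega,\qquad\gamma=\inf_{\tilde U}\cK/C_* ,
\]
where $2U_j$ is the concentric ball of twice the radius. This is possible for large $\alpha$, since $\delta\to0$ uniformly. If the balls and $\epsilon$ are small enough, the constant \eqref{eq:local} is at most $C'$ for every $j$.

Choose real $\chi_j\in C_{\mathrm c}^\infty(U_j)$ with $\sum\chi_j^2=1$ on $\overline\Omega$, and add the estimates for the functions $\chi_ju$. The sum of the left hand sides dominates the left hand side for $u$. Moreover, $|L_0(\chi_ju)-\chi_jLu|$ is bounded by a fixed multiple of $|u|+|\nabla u|$. The contribution of these errors is at most a fixed multiple of $1/\alpha$ times the left hand side. Hence $\limsup C(\alpha)\le C'$.

\emph{Lower bound.} Suppose that Ineq.~\eqref{eq:main} holds with a constant $C$ along a sequence $\alpha\to\infty$. We show that
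\begin{equation}\label{eq:nec}
 \cK\le C(\mu-m)
\end{equation}
at every $x_0\in\Omega\setminus\{0\}$ where $A$ is differentiable. This implies $\mu>\mu_A$ and $C\ge C_*$, and so completes the proof.

Consider the symbol
\[
 p(x,\xi):=(\xi-\ii\nabla\log w)^\T A(\xi-\ii\nabla\log w)=\frac a{r^2}\bigl(|\xi|_H^2-\psi^{-2}-2\ii\psi^{-1}Y\cdot\xi\bigr).
\]
By Lemma~\ref{lem:Q}(b) there is $\xi$ such that, at $x_0$, we have $Y\cdot\xi=0$, $|\xi|_H=1/\psi$ and $(\Lie_YH)(\xi,\xi)=-2rm\psi^{-2}$. Then $p(x_0,\xi)=0$. With $\{p_1,p_2\}:=\nabla_\xi p_1\cdot\nabla_xp_2-\nabla_xp_1\cdot\nabla_\xi p_2$, we find at $(x_0,\xi)$
\[
 B:=\{\Re p,\Im p\}=\frac{2a^2}{r^4\psi}\bigl((\Lie_YH)(\xi,\xi)-Y(\psi^{-2})\bigr)=\frac{4a^2}{r^3\psi^3}(\mu-m).
\]
Test Ineq.~\eqref{eq:main} with $u=w^\alpha\euler^{\ii\alpha\xi\cdot x}g(y)$, where $y=\sqrt\alpha(x-x_0)$ and $g\in C_{\mathrm c}^\infty(\RR^d)$. Since $A$ is Lipschitz and differentiable at $x_0$,
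\[
 w^{-\alpha}\euler^{-\ii\alpha\xi\cdot x}Lu=\alpha^{3/2}(Pg+o(1)),\qquad P:=\nabla_xp(x_0,\xi)\cdot y-\ii\nabla_\xi p(x_0,\xi)\cdot\nabla_y .
\]
In the limit we obtain, with all coefficients evaluated at $x_0$,
\begin{equation}\label{eq:packet}
 (1+2a\varphi'^2)\|g\|_2^2\le Cw^3\|Pg\|_2^2 .
\end{equation}
By density this extends to Schwartz functions.

The real and imaginary parts of $\nabla_\xi p(x_0,\xi)$ are linearly independent. After a linear change of $y$ we thus have $P=(-\ii\partial_1+l_1)+\ii(-\ii\partial_2+l_2)$, with real linear forms satisfying $\partial_1l_2-\partial_2l_1=B$. Conjugating by $\euler^{\ii q}$ with a real quadratic form $q$, we can arrange that $(l_1,l_2)=\frac B2(-y_2,y_1)$. For $\beta>0$ and $g=\euler^{-\beta(y_1^2+y_2^2)/2}g_1(y_3,\dots,y_d)$ one then finds $\|Pg\|_2^2=\beta^{-1}(\beta+B/2)^2\|g\|_2^2$. The infimum of this factor over $\beta$ is $\max\{0,2B\}$. Since $w/(r\psi)=\varphi'$, Ineq.~\eqref{eq:packet} gives \eqref{eq:nec}.
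\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The upper bounds follow from Proposition~\ref{prop:m}. For the lower bounds we return to the coordinates in which the domain is $B_1$.

We first show that the data entering $m(x_0)$ can be prescribed freely. Let $A_0,A_1$ be symmetric with spectra in $(\vartheta^{-1},\vartheta)$, and let $\|A_1-A_0\|\le\ell r_1$ with $0<r_1<|x_0|<1$. Let $A'$ be a linear map from $\RR^d$ to the symmetric matrices with $\|A'(v)\|\le\ell|v|$. For small $\epsilon>0$ put
\begin{equation}\label{eq:patch}
 A(x):=A_0+\min\{1,|x|/r_1\}(A_1-A_0)+A'(\pi(x-x_0)),
\end{equation}
where $\pi(v):=v\min\{1,(2\epsilon/|v|-1)_+\}$. The map $\pi$ is $1$-Lipschitz, and the last two terms of \eqref{eq:patch} vary on disjoint sets. So $\A(1,\vartheta,\ell)$ holds. Near $x_0$ we have $A(x)=A_1+A'(x-x_0)$, whence $m$ is continuous there and $\mu_*\ge m(x_0)$.

By continuity of $m(x_0)$ in the data, this lower bound persists if the spectra lie in $[\vartheta^{-1},\vartheta]$ and $\|A_1-A_0\|\le\ell|x_0|$, $0<|x_0|\le1$. To see this, replace $A_i$ by $(1-t)A_i+tI$ and $x_0$ by $(1-t/2)x_0$, and let $t\to0$. It suffices to give examples for $d=2$, since one can add an identity block.

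In the first example let
\[
 A_0=\vartheta^{-1}\diag(\Theta,1),\qquad A_1=\vartheta^{-1}\diag(1,\Theta),\qquad x_0=(s/\ell,0).
\]
Then $\nu=(\sqrt\vartheta,0)$, $\xi=(0,\sqrt{\vartheta/\Theta})$, $a=1/\Theta$ and $\sigma=(s/\ell)\sqrt{\vartheta/\Theta}$. Hence
\[
 m_1=(\Theta^2-1)/\sigma=\ell\sqrt{\vartheta\Theta}\,(\Theta+1).
\]
With $A'=0$ this gives $\mu_*\ge\vartheta^{3/2}s\sqrt\Theta\,\ell$. With
\begin{equation}\label{eq:refl}
 A'(v)=\ell\begin{pmatrix}v_1&v_2\\v_2&-v_1\end{pmatrix}
\end{equation}
we get $m_2=\frac12\ell\sqrt{\vartheta\Theta}\,(3+1/\Theta)$. For $\Theta=\vartheta^2$ the sum $m_1+m_2$ is the lower bound in \eqref{eq:near}.

In the second example let $A_0=\diag(\vartheta,\Theta/\vartheta)$, $A_1=\diag(\vartheta,1/\vartheta)$ and $A'(v)=\diag(0,-\ell v_1)$. Put
\[
 \nu=2^{-1/2}(\vartheta^{-1/2},\vartheta^{1/2}),\qquad\xi=2^{-1/2}(\vartheta^{-1/2},-\vartheta^{1/2}),
\]
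and let $x_0$ be the positive multiple of $A_0\nu$ of length $s/\ell$. Then $1/a=(1+\Theta)/2$, and
\[
 \sigma m_1=\frac{(1+\Theta)^2}{2\Theta}-2\ge0,\qquad m_2=\tfrac14\vartheta^{3/2}\sqrt{1+\Theta}\,\ell .
\]
Since $\max\{s,1/4\}\ge(1+s)/5$, the two examples together give \eqref{eq:order}.
\end{proof}

\begin{remark}\label{rem:other}
Let $\vartheta>1$, and replace $\varphi$ by any $C^2$ function on $(0,1)$ with $\varphi'>0$ and $\varphi(r)/r\to1$ as $r\to0$. Suppose that Ineq.~\eqref{eq:main} holds with constant $C$ and large $\alpha$ for all operators in the class with $A_0=I$. We claim that $C\ge\frac3{16}\euler^{3\ell}$.

The proof of \eqref{eq:nec} applies with $\psi'/\psi$ in place of $\mu$. Use \eqref{eq:patch} with $A_0=A_1=I$, $x_0=(r,0,\dots,0)$ and \eqref{eq:refl}. This gives $1\le8C\varphi'^3(\psi'/\psi-2\ell)$ on $(0,1)$. Thus $\psi$ increases, and $\varphi(r)/r\to1$ forces $\psi(0+)=1$. Hence $\psi\ge\euler^{2\ell r}$, $\varphi\le r$ and $\varphi'\le1/\psi$. It follows that $3\le-8C(\psi^{-3})'$, and integration over $(1/2,1)$ proves the claim. For a related phenomenon, solutions with doubly exponential decay, see \cite{KLP25}.
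\end{remark}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}
We construct operators which are the Laplacian in sheared coordinates. The shear makes two solutions with different growth rates almost proportional on each hyperplane of a parallel family. A test function can then switch from one to the other at little cost.

Let $n:=d-1$, $x=(y,t)\in\RR^n\times\RR$ and $\alpha:=\varsigma^2n^2$. In this section $O(\cdot)$ and $o(\cdot)$ have their usual meaning for $n\to\infty$ with $\varsigma$ fixed. The letter $K$ denotes positive constants depending only on $\mu$ and $C$, and in particular not on $\varsigma$. All estimates are meant for large $n$.

On the torus $\{\zeta\in\CC^n:|\zeta_j|=1\}$ with its Haar probability measure, consider
\[
 P_k:=\binom nk^{-1/2}\sum_{j_1<\dots<j_k}\zeta_{j_1}\cdots\zeta_{j_k},\qquad\Sigma:=\frac1n\sum_{j=1}^n\zeta_j .
\]
The following lemma is proved in Appendix~\ref{app:torus}.

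\begin{lemma}\label{lem:torus}
Let $k/n\to\kappa_0\in(0,1)$, $\beta_n\to\beta$ and $B:=2\beta\sqrt{\kappa_0(1-\kappa_0)}$. Then
\begin{align*}
 I_0&:=\int\euler^{2\beta_n\Re\Sigma}|P_k|^2\to\frac1{2\pi}\int_0^{2\pi}\euler^{B\cos\theta}\drm\theta,\\
 I_1&:=\int\euler^{2\beta_n\Re\Sigma}|P_{k+1}-P_k|^2\to\frac1{2\pi}\int_0^{2\pi}\euler^{B\cos\theta}|\euler^{\ii\theta}-1|^2\drm\theta .
\end{align*}
\end{lemma}

\emph{Step 1: the effective weight.} All our operators will have $A_0=I$, so $w=\varphi(|x|)$. Let $h:=\log\varphi$. Let $0\le\chi\le1$ be a smooth function of $|y|$, with a fixed profile, which equals $1$ for $|y|\le1/4$ and $0$ for $|y|\ge1/2$. For $t\in[3/8,5/8]$ put
\[
 \cW(t):=\int\chi(y)^2w(y,t)^{-2\alpha}\drm y .
\]
On the relevant set $|y|^2/K\le\log w(y,t)-h(t)\le K|y|^2$. The ball $|y|\le1/2$ has volume at most one, and $\chi=1$ on the cube $[0,1/(4n)]^n$. Hence, uniformly in $t$,
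\begin{equation}\label{eq:tail}
 \log\cW+2\alpha h=O(n\log n)=o(\alpha),\qquad\int_{1/4\le|y|\le1/2}w^{-2\alpha}\drm y\le\euler^{-\alpha/K}\cW(t).
\end{equation}
Let $t_0$ maximize $\log\cW+2\alpha h-\alpha(t-1/2)^2$. By \eqref{eq:tail}, $t_0\to1/2$. So $\lambda:=-\frac12(\log\cW)'(t_0)$ satisfies $\lambda/\alpha\to h'(1/2)>0$. Moreover,
\begin{equation}\label{eq:W}
 \bigl|\log\cW(t)-\log\cW(t_0)+2\lambda(t-t_0)\bigr|\le K\alpha(t-t_0)^2 .
\end{equation}
The upper bound follows from the choice of $t_0$ and Taylor's formula for $h$. For the lower bound, note that $-2\alpha\log w+K\alpha t^2$ is convex in $t$. By H\"older's inequality, so is $\log\cW+K\alpha t^2$.

\emph{Step 2: the operators.} Put
\[
 k:=\Bigl\lfloor\frac\lambda{4\sqrt\alpha}\Bigr\rfloor,\qquad\omega:=\frac\lambda{4k+2},\qquad\Lambda:=2\sqrt{\lambda\omega},\qquad\Phi(y):=\frac\ell{2\Lambda^2}\sum_{j=1}^n\cos(\Lambda y_j).
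\]
Then $\omega/\sqrt\alpha\to1$ and $k/n\to\kappa_0:=\varsigma h'(1/2)/4$. We assume $\varsigma$ so small that $\kappa_0<1$. We regard $P_k$ and $\Sigma$ as periodic functions of $y$ via $\zeta_j=\euler^{\ii\Lambda y_j}$. Then
\[
 \lambda\Phi=\beta_n\Re\Sigma,\qquad\beta_n:=\frac{\ell n}{8\omega}\to\beta:=\frac\ell{8\varsigma}.
\]
In particular $\sup|\Phi|=o(1/\omega)$. Since $\Lambda$ is of order $n^{3/2}$, we have $\sup|\nabla\Phi|\to0$. Also $\|\nabla^2\Phi\|\le\ell/2$.

Fix a smooth function $0\le\chi_0\le1$ with $\chi_0(0)=0$ and $\chi_0(t)=1$ for $t\ge1/4$. Set
\[
 A(y,t):=I+\chi_0(t)\begin{pmatrix}0&-\nabla\Phi(y)\\-\nabla\Phi(y)^\T&|\nabla\Phi(y)|^2\end{pmatrix}.
\]
This matrix tends uniformly to $I$ and has Lipschitz constant at most $\ell/2+o(1)$. Thus all translates $A(y+z,t)$, $z\in\RR^n$, satisfy $\A(1,\vartheta,\ell)$ and equal $I$ at the origin. For $t>1/4$ the chain rule gives
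\[
 L_0\bigl[U(y,t+\Phi(y))\bigr]=-(\Delta U)(y,t+\Phi(y)).
\]

\emph{Step 3: the test function.} Fix once and for all a real $g\in C_{\mathrm c}^\infty(-1,1)$, $g\ne0$. Evaluating $g$ and its derivatives at $\omega(t'-t_0)$, define
\begin{align*}
 U(y,t')&:=\euler^{\lambda(t'-t_0)}\bigl[(g'+g)P_{k+1}-(g'-g)P_k\bigr]\\
 &\phantom{:}=\euler^{\lambda(t'-t_0)}\bigl[2gP_k+(g'+g)(P_{k+1}-P_k)\bigr].
\end{align*}
We have $\Delta_yP_j=-j\Lambda^2P_j$ and $\lambda^2-k\Lambda^2=(k+1)\Lambda^2-\lambda^2=2\lambda\omega$. Therefore
\[
 \Delta U=\euler^{\lambda(t'-t_0)}\bigl[2\lambda\omega(g''-g)(P_{k+1}-P_k)+\omega^2(g'''+g'')P_{k+1}-\omega^2(g'''-g'')P_k\bigr].
\]
Put $v(y,t):=U(y,t+\Phi(y))$.

Suppose that, for infinitely many $n$, Ineq.~\eqref{eq:main} holds for all translates of $A$. For the translate by $z$ we insert $u=\chi(y)v(y+z,t)$. On the support of $u$ the weight lies between $1/K$ and $K$. The commutator of $L_0$ with $\chi$ has coefficients $O(n)$ and is supported in $1/4\le|y|\le1/2$. We average over $z$ in a period cell and use \eqref{eq:tail}. Writing $\avg$ for the mean over a period cell in $y$, we obtain
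\[
 \alpha^3\int\cW\avg|v|^2\drm t\le K\int\cW\avg\Bigl(|L_0v|^2+O(n^2)\,\euler^{-\alpha/K}\bigl(|v|^2+|\nabla v|^2\bigr)\Bigr)\drm t .
\]
Substitute $t'=t+\Phi(y)$. On the support of $v$ we have $|t-t_0|\le2/\omega$. By \eqref{eq:W}, the function $\cW(t)\euler^{2\lambda(t'-t_0)}$ agrees there with $\cW(t_0)\euler^{2\beta_n\Re\Sigma}$ up to a factor between $1/K$ and $K$.

For fixed $\varsigma$ the function $\euler^{2\beta_n\Re\Sigma}$ is bounded, and the $L^2$ norms of $\nabla_yP_k$ and $\nabla_yP_{k+1}$ are $O(\alpha)$. Furthermore $\lambda^2\omega^2\le K\alpha^3$ and $\omega^4=o(\alpha^3)$. Dividing by $\alpha^3\cW(t_0)/\omega$ and using the formulas for $U$ and $\Delta U$, we arrive at
\[
 I_0\le KI_1+o(1).
\]
By Lemma~\ref{lem:torus} this implies
\[
 \int_0^{2\pi}\euler^{B\cos\theta}\drm\theta\le K\int_0^{2\pi}\euler^{B\cos\theta}|\euler^{\ii\theta}-1|^2\drm\theta,\qquad B=\frac{\ell}{4\varsigma}\sqrt{\kappa_0(1-\kappa_0)} .
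\]
As $\varsigma\to0$ we have $B\to\infty$, and the normalized measures $\euler^{B\cos\theta}\drm\theta$ concentrate at $\euler^{\ii\theta}=1$. Since $K$ does not depend on $\varsigma$, the last inequality is false for small $\varsigma$. For such $\varsigma$ and all large $n$, Ineq.~\eqref{eq:main} thus fails for some translate of $A$.\qed

\appendix
\section{Proof of Lemma~\ref{lem:Q}}\label{app:Q}
Let $\hat x:=x/r$. Then $a-1=\hat x^\T(A-I)\hat x$, where $\|A-I\|\le Mr$ and $\|D\hat x\|\le1/r$. Hence $|\nabla a|\le3M$. The other bounds in (a) follow from $G=A/a$, $G(0)=I$ and $W=(G-I)x$. The identity $x^\T Gx=r^2$ gives $W\cdot x=0$.

The formula $\Lie_YH=r^2Q$ follows from $Y\cdot\nabla r=r$ and $DY=I+DW$. Now fix a point and a constant vector $\xi$ such that $\xi^\T A\xi=1$ and $\xi^\T A\nu=0$ at this point. We have $\hat x=\sqrt a\,\nu$ and $Y=Ax/a=rA\nu/\sqrt a$. Therefore
\begin{align*}
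 \partial_Ya&=r\sqrt a\,\nu^\T(\partial_{A\nu}A)\nu+2\bigl(|A\nu|^2-a\bigr),\\
 a\,\xi^\T(\partial_YG)\xi&=\frac r{\sqrt a}\,\xi^\T(\partial_{A\nu}A)\xi-\frac{\partial_Ya}a,\\
 a\,\xi^\T(DW)G\xi&=\partial_{A\xi}(\xi\cdot Y)-1=\frac r{\sqrt a}\,\xi^\T(\partial_{A\xi}A)\nu+\frac{|A\xi|^2}a-1 .
\end{align*}
Combining these gives $-a\,\xi^\T Q\xi=2r(m_1+m_2)$. Since $\sqrt a\,\xi$ ranges over the vectors admitted in (b), this proves (b).

By (a) we have $\|Q\|\lesssim Mr$, so $|m|\lesssim M$. Differentiating $Gx=Y$ and $W\cdot x=0$ gives $(\partial_YG)x=Y+(DW)Y-GY$ and $(DW)^\T x=-W$. Hence $Qx=Y-GY+GW=0$. For arbitrary $\xi$ put $\xi':=\xi-(Y\cdot\xi)x/r^2$. Then $Y\cdot\xi'=0$, $\xi'^\T G\xi'=\xi^\T\Gamma\xi$ and $\xi'^\T Q\xi'=\xi^\T Q\xi$. Thus (c) follows from (b).\qed

\section{Proof of Lemma~\ref{lem:torus}}\label{app:torus}
Multiplying out, we find
\begin{align*}
 n\Sigma P_k&=\sqrt{(k+1)(n-k)}\,P_{k+1}+R_1,\\
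 n\overline\Sigma P_{k+1}&=\sqrt{(k+1)(n-k)}\,P_k+R_2 .
\end{align*}
Here $R_1$ collects the monomials containing a square $\zeta_j^2$, and $R_2$ those containing some $\overline{\zeta_j}$. In each remainder these monomials are distinct, hence orthogonal. Counting them gives $\|R_1\|_2^2=k$ and $\|R_2\|_2^2=n-k-1$.

Let $\rho_0:=\sqrt{\kappa_0(1-\kappa_0)}$. It follows that $\Sigma P_k-\rho_0P_{k+1}$ and $\overline\Sigma P_{k+1}-\rho_0P_k$ tend to zero in $L^2$. Since $|\Sigma|\le1$, we deduce
\[
 \bigl\|(|\Sigma|^2-\rho_0^2)P_k\bigr\|_2\to0,\qquad\bigl\|P_{k+1}-P_k-(\Sigma/\rho_0-1)P_k\bigr\|_2\to0 .
\]
The probability density $|P_k|^2$ is invariant under $\zeta\mapsto\euler^{\ii\theta}\zeta$. So the distribution of $\Sigma$ with respect to this density is rotation invariant. By the first limit it converges weakly to the uniform distribution on the circle of radius $\rho_0$. This gives the limit of $I_0$ and, together with the second limit, that of $I_1$.\qed

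\end{document}
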